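# Exact criteria for the partial formality of almost free actions and Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu proved that an almost free $K$-manifold with sufficiently formal orbit space is $q$-formal if its characteristic classes are $q$-regular. They deduced that a compact Sasakian $(2n+1)$-manifold is $(n-1)$-formal. We replace regularity by a linear condition that is always necessary, and that is also sufficient well outside the regular range. This decides $q$-formality for every compact Sasakian manifold and every $q$. We also extend their theorem on rank two flat connections from quasi-homogeneous surfaces to all quasi-projective manifolds, answering their Question 8.4.

## 1. Introduction

All commutative differential graded algebras (cdgas) are over a field $k$ of characteristic zero. A *$q$-equivalence* is a cdga map that is bijective on $H^{\le q}$ and injective on $H^{q+1}$. We write $\simeq_q$ for a zigzag of these. A cdga $B$ is *$q$-formal* if $B\simeq_q(H^*(B),0)$; the case $q=\infty$ is formality. For a space $M$ these notions refer to its Sullivan algebra $\Omega(M)$. Put
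$$\operatorname{fd}(M)=\sup\{q : M\text{ is }q\text{-formal}\}.$$

### 1.1 Previous results

A sequence $e_1,e_2,\dots$ in a graded algebra $H$ is *$q$-regular* if multiplication by each $e_\alpha$ is injective on $H/(e_1,\dots,e_{\alpha-1})$ in degrees $\le q+2-|e_\alpha|$. Papadima and Suciu proved the following.

* **[PS, Theorem 1.3].** Let a compact connected Lie group $K$ act almost freely on a closed connected manifold $M$, with characteristic classes $e_\alpha\in H^*(M/K)$. Suppose $M/K$ is $p$-formal for some $p\ge\max(q,|e_1|,|e_2|,\dots)$, and the $e_\alpha$ are $q$-regular. Then $M$ is $q$-formal.
* **[PS, Theorem 1.6].** A compact Sasakian manifold $M^{2n+1}$ has $\operatorname{fd}(M)\ge n-1$.

Equality holds for Heisenberg nilmanifolds [Ma]. Suciu [Su] has recently reproved and refined the Sasakian theorem using positive-weight Hirsch extensions; I have seen only part of that preprint.

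More is known about full formality. Simply connected non-formal Sasakian manifolds exist [BFMT], and [MT] gives a criterion in the simply connected 7-dimensional case. Zhou [Z] proved that an orientable sphere bundle over a closed orientable formal manifold is formal if and only if its Bianchi–Massey tensor [CN] vanishes. Yang and Liu [YL] extended this to certain two-stage bundles, using a second tensor. These results do not determine $\operatorname{fd}(M)$ when $M$ is not formal. I know of no earlier necessary and sufficient condition on the characteristic classes for finite $q$.

### 1.2 The criterion

We assume that
$$\Omega(M)\simeq_q H\otimes\Lambda(t_1,\dots,t_{r'}),\qquad dH=0,\quad dt_\alpha=e_\alpha\in H, \tag{$*$}$$
with $H$ connected and the $t_\alpha$ of odd degree. This holds in three cases:

* $M$ is an almost free $K$-manifold whose orbit space is merely $q$-formal, and $H=H^*(M/K)$. We prove this in Lemma 2.
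* $M$ is compact Sasakian, by Tievsky's model [PS, Theorem 6.1].
* $M=G/G'$ with $G,G'$ compact and connected, by the Cartan model [GHV]. Here $H=H^*(BG')$.

Let $\mathfrak a\subset H$ be the ideal generated by the $e_\alpha$, and let $R=H/\mathfrak a$. Renumber so that $e_1,\dots,e_r$ generate $\mathfrak a$ minimally. Let $A=H\otimes\Lambda(t_1,\dots,t_r)$, and let $A_i$ be its part of word length $i$ in the $t_\alpha$. Let $W_i$ be the homology of $A$ at $A_i$, so that $W_0=R$. Superscripts on graded spaces always denote total degree. Put $Q=A_1/dA_2$. Then $d:Q\to\mathfrak a$ is onto, with kernel $W_1$.

Choose any free graded-commutative algebra $S$ on generators of positive degree, and any algebra map $\pi:S\to H$ such that $S\to R$ is onto. Put $I=\pi^{-1}(\mathfrak a)$.

**Definition.** A *$q$-division* is a linear map $\psi:I^{\le q+2}\to Q$ of degree $-1$ such that
$$d\psi(f)=\pi(f),\qquad \psi(fs)=\psi(f)\pi(s)\qquad(f\in I,\ s\in S,\ |f|+|s|\le q+2).$$

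For finite $q$ and algebras of finite type, this is a finite system of linear equations.

**Theorem A.** *Assume $(*)$, with $0\le q\le\infty$.*

1. *If $M$ is $q$-formal, then a $q$-division exists.*
2. *The converse holds if $W_i^{\le q+1}=0$ for all $i\ge2$. This hypothesis holds whenever $e_1,\dots,e_{r-1}$ is $(q-1)$-regular, with no condition on $e_r$.*

*In particular, an almost free $S^1$-, $SU(2)$- or $SO(3)$-manifold with $q$-formal orbit space is $q$-formal if and only if a $q$-division exists.*

In the $q$-regular case $d$ is injective on $Q^{\le q+1}$ (Lemma 3), so $d^{-1}\pi$ is a $q$-division. This recovers [PS, Theorem 1.3], without the hypothesis $p\ge|e_\alpha|$.

The next theorem says exactly when the Papadima–Suciu bound can be raised. Take $\pi$ surjective, with kernel $J$, and let hats denote lifts to $S$. The space of minimal relations of this presentation is $J/JS^+$. Define
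$$\partial:W_1\to J/JS^+,\qquad \Big[\sum t_\alpha a_\alpha\Big]\mapsto\sum\hat e_\alpha\hat a_\alpha .$$
This does not depend on the lifts $\hat a_\alpha$, and it vanishes on boundaries.

**Theorem B.** *Assume $(*)$ with $1\le q<\infty$, and let $e_1,\dots,e_r$ be $(q-1)$-regular. Then $M$ is $q$-formal if and only if $\partial$ is injective on $W_1^{q+1}$. If $H$ has no minimal relation of degree $q+2$, this is equivalent to $q$-regularity.*

For the Cartan model we may take $J=0$. So **a homogeneous space $G/G'$ is $q$-formal if and only if $e_1,\dots,e_r$ is $q$-regular**. The case $q=\infty$ is classical [GHV]. In [PS], sharpness was checked for $Sp(5)/SU(5)$.

### 1.3 Sasakian manifolds

Let $M^{2n+1}$ be compact Sasakian, with $n\ge 1$. Choose a quasi-regular structure, with base $N$. Let $H=H^*(N;\mathbb R)$, and let $h$ be the Kähler class. Then $(*)$ holds with $q=\infty$ and one generator $t$, where $dt=h$. Partial formality does not depend on the field [PS, §2.3].

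Write $H=S/J$, and denote a lift of $h$ also by $h$. Then $I=J+hS$.

**Theorem C.**

1. *For $0\le q\le\infty$, $M$ is $q$-formal if and only if there is a linear map $\phi:I^{\le q+2}\to H$ of degree $-2$ with $h\phi(f)=\pi(f)$ and $\phi(fs)=\phi(f)\pi(s)$.*
2. *$M$ is $n$-formal if and only if the map $H^n_{\rm prim}(N)\to J/JS^+$, $v\mapsto h\hat v$, is injective. This holds if $b_1(M)=0$ and $H^n(M)$ has no nonzero decomposable class.*
3. *$M$ is formal if and only if $h^{n+1}\notin IJ$.*
4. *Let $\ell=\max\{i\le n:b_i(M)\ne0\}$, and suppose $H^*(M)/H^{>n}(M)$ is generated in degrees $\le\delta$. Then either $M$ is formal or*
$$2n-\ell-1\le\operatorname{fd}(M)\le\ell+2\delta-3 .$$
*In particular, $M$ is formal if $\ell+\delta\le n$.*
5. *Let $n$ be odd and let $H$ be generated in degree $2$. Then $M$ is formal if and only if $H$ has exactly $b_{n-1}(N)-b_{n-3}(N)$ minimal relations of degree $n+3$. Otherwise $\operatorname{fd}(M)=n$. In particular, $\operatorname{fd}(M)$ does not depend on the Kähler class.*

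The lower bound in (4) also follows from [PS]. Where Zhou's theorem applies, (3) is necessarily equivalent to his criterion; it reduces that criterion to one ideal membership test.

When $b_n(M)\neq0$, the class $h$ is not $n$-regular, so regularity gives only $\operatorname{fd}(M)\ge n-1$. The true value can be much larger, even for non-formal $M$.

**Theorem D.** *Let $n\ge4$ and $n-1\le q\le\frac43n-1$. There is a simply connected regular Sasakian manifold $M^{2n+1}$ with $b_n(M)\ne0$ and $\operatorname{fd}(M)=q$.*

I do not know whether larger finite values occur. The result on flat connections is Theorem E in §5, which is independent of §§2–4.

## 2. Three lemmas

Applying cohomology to a zigzag shows that $q$-formality is invariant under $\simeq_q$. We use one standard fact [PS, §§2.2–2.3]. If $B\simeq_qB'$ and $H^0(B)=k$, then there is a connected cdga generated in degrees $\le q$ that maps to both by $q$-equivalences, namely their $q$-minimal model.

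**Lemma 1.** *Let $B$ be $q$-formal with $H^0(B)=k$, and put $T=H^*(B)/H^{>q+1}(B)$. There are a connected cdga $\mathcal M$ and cdga maps $\rho:\mathcal M\to B$ and $\sigma:\mathcal M\to T$ that induce the same isomorphism on $H^{\le q+1}$. If $B^0=k$, we may take $\rho$ surjective.*

*Proof.* Start with the $q$-minimal model $\mathcal M$ and $q$-equivalences $\rho:\mathcal M\to B$ and $\sigma_0:\mathcal M\to T$. The image of $\sigma_0$ lies in the subalgebra $T'$ generated by $T^{\le q}$. Moreover, $\sigma_0^*$ maps $H^*(\mathcal M)/H^{>q+1}(\mathcal M)$ isomorphically onto $T'$. So $\sigma=\rho^*(\sigma_0^*)^{-1}\sigma_0$ is defined, and $\sigma^*=\rho^*$ in degrees $\le q+1$.

Choose a basis of a complement to the image of $\rho^*$ in $H^{q+1}(B)$. For each basis class adjoin a closed generator. Let $\sigma$ send it to that class, and let $\rho$ send it to a representative.

If $B^0=k$, adjoin also an acyclic pair $u,du$ for each element $b$ of a homogeneous basis of $B^+$, with $\rho(u)=b$ and $\sigma(u)=0$. ∎

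**Lemma 2.** *If $K$ acts almost freely on $M$ and $N=M/K$ is $q$-formal, then $(*)$ holds with $H=H^*(N)$ and the characteristic classes $e_\alpha$.*

*Proof.* By a theorem of Allday and Halperin, $\Omega(M)\simeq\Omega(N)\otimes\Lambda(t_\alpha)$, where $dt_\alpha$ is any cocycle representing $e_\alpha$ [PS, Theorem 4.1 and Lemma 2.1].

Let $P$ be spanned by the $t_\alpha$ of degree $\le q$. In this model and in $H\otimes\Lambda(t_\alpha)$, the subalgebra that uses only $P$ has quotient concentrated in degrees $\ge q+1$. Its inclusion is therefore a $q$-equivalence.

Apply Lemma 1 to $\Omega(N)$. The classes $e_\alpha$ with $t_\alpha\in P$ have degree $\le q+1$, so they lift to cocycles of $\mathcal M$. This gives cdga maps
$$\Omega(N)\otimes\Lambda P\leftarrow\mathcal M\otimes\Lambda P\to T\otimes\Lambda P\leftarrow H\otimes\Lambda P .$$
A map is a $q$-equivalence exactly when its mapping cone has no cohomology in degrees $\le q$. The cone of each displayed map has a finite filtration whose quotients are upward shifts of the cone of a $q$-equivalence. So all three maps are $q$-equivalences. ∎

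The next lemma is a graded form of the classical rigidity of Koszul homology. It does not use minimality of the generators.

**Lemma 3.** *(a) The sequence $e_1,\dots,e_r$ is $q$-regular if and only if $W_1^{\le q+1}=0$.*

*(b) If $e_1,\dots,e_{r-1}$ is $q$-regular, then $W_i^{\le q+2}=0$ for all $i\ge2$.*

*Proof.* Induct on $r$, the case $r=0$ being trivial. Let $W_i'$ be the homology for $e_1,\dots,e_{r-1}$. There are exact sequences
$$0\to W_i'/e_rW_i'\to W_i\to t_r\cdot\ker(e_r|W'_{i-1})\to0 .$$
Nonzero elements of lowest degree in $W_1'$ survive in $W'_1/e_rW_1'$. Hence $W_1^{\le q+1}=0$ if and only if $(W_1')^{\le q+1}=0$ and $e_r$ is injective on $W_0'$ in degrees $\le q+2-|e_r|$. This gives (a).

In (b), induction gives $(W_1')^{\le q+1}=0$ and $(W_i')^{\le q+2}=0$ for $i\ge2$. Since $|t_r|\ge1$, both outer terms of the sequence vanish in degrees $\le q+2$ when $i\ge2$. ∎

## 3. Proofs of Theorems A and B

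For $\beta>r$, write $e_\beta=\sum_{\alpha\le r}e_\alpha a_\alpha$ and replace $t_\beta$ by $t_\beta-\sum t_\alpha a_\alpha$. This identifies the model in $(*)$ with $A\otimes E$, where $E$ is an exterior algebra with zero differential.

It suffices to construct a $q$-division on
$$I'=I^{\le q+1}\oplus(IS^+)^{q+2}.$$
Indeed, on a complement of $(IS^+)^{q+2}$ in $I^{q+2}$ the only requirement is $d\psi=\pi$, and $d:Q\to\mathfrak a$ is onto. When $q=\infty$, all truncations below are to be ignored.

### Proof of Theorem A(1)

Apply Lemma 1 to $B=A\otimes E$, with $\rho$ surjective. Let $L=\ker\sigma$. This is a differential ideal. Since $\sigma$ is onto and is bijective on $H^{\le q+1}$, we have
$$H^{\le q+1}(L)=0. \tag{1}$$

Let $S'\subset S$ be generated by the generators of degree $\le q+1$. It contains $I'$. For each such generator $x$ there is a cocycle $\tilde x\in\mathcal M$ with $\rho(\tilde x)=\pi(x)$, because $\rho$ is onto and $\rho^*$ is onto in that degree. Extend this to an algebra map $S'\to\mathcal M$, $s\mapsto\tilde s$.

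If $f\in I^{\le q+1}$, then $\sigma(\tilde f)=[\pi(f)]=0$. By (1), $\tilde f=d\gamma(f)$ for some $\gamma(f)\in L$. Since $L$ is an ideal, such a primitive exists for every $f\in I'$.

The primitive has degree $\le q+1$, so by (1) it is unique modulo $dL$. Thus $\gamma:I'\to L/dL$ is linear, and uniqueness gives $\gamma(fs)=\gamma(f)\tilde s$.

Let $\mathrm{pr}:B\to Q$ be the map that kills $E^+$ and then takes the $A_1$-component. It is $H$-linear and kills $dB$. Put $\psi=\mathrm{pr}\circ\rho\circ\gamma$. Then $\psi(fs)=\psi(f)\pi(s)$. The $A_0$-component of the equation $d\rho\gamma(f)=\pi(f)$ gives $d\psi(f)=\pi(f)$. ∎

### Proof of Theorem A(2)

The quotient of $A$ by the differential ideal $A_{\ge2}+dA_2$ is $H\oplus Q$, with $Q\cdot Q=0$. Dividing further by $H^{\ge q+3}\oplus Q^{\ge q+2}$ gives a cdga
$$C=H^{\le q+2}\oplus Q^{\le q+1}.$$
Its cohomology is $R^{\le q+2}\oplus W$, where $W=W_1^{\le q+1}\subset Q^{\le q+1}$. By hypothesis, $A\to C$ is a $q$-equivalence. Since $\mathfrak a$ annihilates Koszul homology, the submodule $W\subset C$ is an $R$-module.

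Let $\epsilon$ be a symbol of degree $-1$. Form the algebra
$$F=S\oplus\epsilon I\oplus W,$$
in which the $S$-module $\epsilon I\oplus W$ is an ideal of square zero. Set $d(\epsilon f)=f$ and $dS=dW=0$. The Leibniz rule holds because $IW=0$ and $f\cdot\epsilon g=(-1)^{|f|}\epsilon fg$. The projection $F\to(R\oplus W,0)$ has acyclic kernel $I\oplus\epsilon I$, so it is a quasi-isomorphism.

Given a $q$-division $\psi$, define $F\to C$ as follows. On $S$ use $\pi$, and on $W$ use the inclusion. Send $\epsilon f$ to $\psi(f)$ if $|f|\le q+2$, and to $0$ otherwise. The two defining identities of $\psi$ say that this is a cdga map. It is bijective on $H^{\le q+1}$.

Thus $A\simeq_q(R\oplus W,0)$, and $((R\oplus W)\otimes E,0)$ is a $q$-model of $M$. The assertion about $e_1,\dots,e_{r-1}$ is Lemma 3(b). ∎

**Remarks.** The idea of choosing primitives compatibly with products also underlies [CN] and [Z].

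The hypothesis in A(2) cannot simply be dropped. A moment-angle complex satisfies $(*)$ with $H$ a Stanley–Reisner ring and $R=k$. Taking $S=k$ gives $I=0$, so a division exists. Yet some of these spaces are non-formal [Ba].

### Proof of Theorem B

By Lemma 3, $W_1^{\le q}=0$ and Theorem A(2) applies. Since $d$ is injective on $Q^{\le q}$, a $q$-division must equal $d^{-1}\pi$ on $I^{\le q+1}$. Now $I=J+\sum\hat e_\alpha S$, so in degrees $\le q+1$ this reads
$$\psi\Big(j+\sum\hat e_\alpha s_\alpha\Big)=\sum t_\alpha\pi(s_\alpha)\qquad(j\in J). \tag{2}$$

Suppose a $q$-division $\psi$ exists. By (2) and $S$-linearity, it kills $(JS^+)^{q+2}$. Let $z=[\sum t_\alpha a_\alpha]\in W_1^{q+1}$. Every $a_\alpha$ lies in $H^+$, because the $e_\alpha$ are minimal generators. So (2) and $S$-linearity give $\psi(\sum\hat e_\alpha\hat a_\alpha)=z$. Hence $\partial z=0$ implies $z=0$.

Conversely, let $\partial$ be injective on $W_1^{q+1}$. Each $f\in(IS^+)^{q+2}$ can be written as $j+\sum\hat e_\alpha s_\alpha$ with $j\in JS^+$ and $s_\alpha\in S^+$. Define $\psi(f)$ by (2). If $f=0$, the right side of (2) is a class in $\ker\partial$, so it vanishes. Thus $\psi$ is well defined on $I'$, and (2) shows that it satisfies both identities.

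The last assertion of the theorem follows from Lemma 3(a). ∎

## 4. Proofs of Theorems C and D

Here $Q=tH$ and $W_1=t\cdot\operatorname{Ann}(h)$. Poincaré duality gives
$$\operatorname{Ann}(h)^{2n-i}\cong(R^i)^* .$$
Hard Lefschetz gives $R^{>n}=0$. It follows that $R\cong H^*(M)/H^{>n}(M)$, and that $W_1$ begins in degree $2n-\ell+1$. So $h$ is $(2n-\ell-1)$-regular.

### Proof of Theorem C

**(1)** This is Theorem A, with $\psi=t\phi$.

**(2)** The equivalence is Theorem B with $q=n$.

For the last assertion, take a minimal presentation. Elements of $J$ then involve only words of length $\ge2$. Since $b_1(N)=b_1(M)=0$, we may take $h$ to be one of the generators. If $h\hat v\in JS^+$, then $\hat v$ involves only words of length $\ge 2$. So the image of $v$ in $R^n=H^n(M)$ is decomposable, and hence zero. Since $H^n_{\rm prim}(N)\to R^n$ is bijective, $v=0$.

**(3)** Suppose $\phi$ exists on all of $I$. Then $\phi(h)=1$, so $\phi(h^{n+1})=h^n\ne0$. But $\phi(IJ)=0$, so $h^{n+1}\notin IJ$.

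Conversely, suppose $h^{n+1}\notin IJ$. Choose a linear form $\lambda$ on the degree $2n+2$ part of $I/IJ$ with $\lambda(h^{n+1})=\int_Nh^n$. By Poincaré duality, the equations
$$\int_N\phi(f)\pi(s)=\lambda(fs)\qquad(|f|+|s|=2n+2)$$
define a map $\phi:I\to H$ of degree $-2$. It is $S$-linear, and $\phi(h)=1$. Therefore $h\phi(f)=\phi(fh)=\phi(hf)=\pi(f)$.

**(4)** The lower bound follows from the regularity of $h$.

For the upper bound, apply Theorem A with a different $S$. Take $S=\Lambda V$, where $V$ lies in degrees $\le\delta$ and generates $R$. The $i$-th term of the Koszul resolution of $\mathbb R$ over $S$ is free on a subspace of $V^{\otimes i}$. So $\operatorname{Tor}_i^S(R,\mathbb R)$ vanishes in internal degrees above $\ell+i\delta$.

Taking $i=1,2$, we see that the $S$-module $I$ has generators and relations in degrees $\le\ell+2\delta$. If $q+2\ge\ell+2\delta$, a $q$-division therefore extends to an $S$-linear map on all of $I$. The identity $d\psi=\pi$ holds on generators, hence everywhere. So for such $q$, $q$-formality implies formality.

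**(5)** Take $S=\operatorname{Sym}H^2$. We have $\ell\le n-1$, and we may take $\delta=2$. By (4), either $M$ is formal or $\operatorname{fd}(M)=n$. By Theorem B with $q=n+1$, the first case occurs if and only if
$$\partial:\operatorname{Ann}(h)^{n+1}\to(J/JS^+)^{n+3}$$
is injective. The source has dimension $\dim R^{n-1}=b_{n-1}(N)-b_{n-3}(N)$. It remains to show that this map is always onto.

Since $R^{n+1}=0$, we have $S^{n+1}=J^{n+1}+hS^{n-1}$. Multiplying by $S^2$ gives $S^{n+3}=(JS^+)^{n+3}+hS^{n+1}$. So each $j\in J^{n+3}$ is congruent modulo $JS^+$ to some $hs$. Then $\pi(s)\in\operatorname{Ann}(h)$, and $\partial$ maps it to the class of $j$. ∎

### Proof of Theorem D

Let $Y_m$ be a smooth cubic hypersurface of complex dimension $m\ge2$. It is simply connected, and
$$H^*(Y_m)=\mathbb R[x]/(x^{m+1})\oplus V,$$
where $x$ is the hyperplane class, $V\ne0$ lies in degree $m$, and $xV=0$. Fix $0\ne v\in V$.

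Our examples are circle bundles of indivisible ample classes over simply connected projective manifolds. They are therefore simply connected and regular Sasakian.

**The case $q=n-1$.** Take $N=Y_2\times Y_{n-2}$ and $h=x+x'$, where primes refer to the second factor. The class $h$ is indivisible because $Y_2$ contains a line. The class $vv'\in H^n$ is nonzero and primitive, so $b_n(M)\neq 0$. In $S$ we have
$$h\,vv'=(xv)v'+v(x'v')\in JS^+ .$$
By Theorem C(2), $\operatorname{fd}(M)=n-1$.

**The case $q\ge n$.** Put $c=q-n+2\ge2$ and $m=n-c+1$. The bound on $q$ says that $m\ge2c-2$.

Let $N_0=Y_m\times\mathbb P^{c-1}$ and $h=x+y$, where $y$ is the hyperplane class of the second factor. Let $M_0$ be the circle bundle of $h$, and use the subscript $0$ for its data.

The ring $R_0=H^*(Y_m)/(x^c)$ has top degree $m$. Since $2n-m-1=q$, the class $h$ is $q$-regular, and $M_0$ is $q$-formal. The nonzero class $tvy^{c-1}\in W_1$ has degree $q+2$, and
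$$h\,vy^{c-1}=(xv)y^{c-1}+v\,y^c\in J_0S_0^+ .$$
By Theorem B, $M_0$ is not $(q+1)$-formal. So $\operatorname{fd}(M_0)=q$.

We now add middle cohomology without changing this value. Let $N\to N_0$ be the double cover branched along a smooth divisor in $|2ah|$, with $a\gg0$. This divisor is ample in both varieties, and $n\ge 4$. By the Lefschetz theorem, $N$ is simply connected and $H^2(N;\mathbb Z)=H^2(N_0;\mathbb Z)$. Let $M\to N$ be the circle bundle of $h$.

Write $H=H_0\oplus V'$, where $V'$ is the anti-invariant part. The complement of the branch divisor is affine, so Artin vanishing and Poincaré duality show that $V'$ lies in degree $n$. Hence $V'H_0^+=0$. Also $V'\ne0$, since $V'\otimes\mathbb C$ contains $H^0(N_0,K_{N_0}+ah)$. So $b_n(M)\ne0$.

Choose $S_0\to H_0$ onto with $S_0^1=0$, and put $S=S_0\otimes\Lambda V'$. Given a map $\phi$ for $M$ as in Theorem C(1), restrict it to $I_0$ and project to $H_0$. The result is such a map for $M_0$. So $M$ is not $(q+1)$-formal.

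Conversely, let $\phi_0:I_0^{\le q+2}\to H_0$ be such a map for $M_0$. We have $q+2<2n$, and in degrees below $2n$,
$$S=S_0\oplus V'S_0,\qquad I=I_0\oplus V'S_0^+ .$$
In degree $2$ the map $\phi_0$ is scalar-valued. Extend this part of it to a linear form $\chi$ on $S_0^+$ supported in degree $2$. Define $\phi=\phi_0$ on $I_0$, and $\phi(ws)=\chi(s)w$ for $w\in V'$ and $s\in S_0^+$.

Then $h\phi=\pi$. Since $V'H_0^+=0$, each $S$-linearity identity that involves $V'$ and a multiplier of positive degree reads $0=0$, with one exception. The exception is $\phi(fw)=\phi_0(f)w$ for $|f|=2$, which holds by the choice of $\chi$. So $M$ is $q$-formal. ∎

## 5. Rank two flat connections on quasi-projective manifolds

The notation of this section is independent of the previous ones.

Let $U=X\setminus\bigcup D_i$ be a smooth connected quasi-projective variety, where $X$ is a convenient compactification [PS, §8.2] with simple normal crossing boundary. Morgan's Gysin model $A(U)$ has
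$$A^1=H^1(X)\oplus\bigoplus_i\mathbb CD_i,\qquad A^2=H^2(X)\oplus\bigoplus_iH^1(D_i)\oplus\bigoplus_{i<j}H^0(D_i\cap D_j),$$
with $dD_i=[D_i]$. Morphisms act on $A^1$ by pulling back classes and divisors.

A *flat connection* is an element $\omega\in A^1\otimes\mathfrak g$ with $d\omega+\frac12[\omega,\omega]=0$. Its *rank* is its rank as a tensor. A regular map from $U$ onto a smooth curve is *admissible* if its generic fibre is connected.

**Theorem E.** *Let $\mathfrak g\subseteq\mathfrak{sl}_2(\mathbb C)$ be a Lie subalgebra. Every flat connection $\omega\in A^1(U)\otimes\mathfrak g$ either has the form $\eta\otimes x$ with $d\eta=0$, or is the pullback of a flat connection along an admissible map $U\to\Sigma$ with $\chi(\Sigma)<0$.*

This is the first equality in [PS, Question 8.4]. It implies the second, on resonance, by [BMPP, Proposition 4.1], as in the proof of [PS, Theorem 9.6]. So that question has a positive answer.

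There is also a topological consequence when $b_1(U)>0$. By [PS2, Theorem 1.2], the germ at $1$ of $\operatorname{Hom}(\pi_1U,SL_2(\mathbb C))$ is the union of the pullbacks from $H_1(U;\mathbb Z)/\text{torsion}$ and from these curves.

Theorem E was known for punctured quasi-homogeneous surfaces [PS, Theorem 1.8] and for the other classes listed in [PS2, Theorem 1.4], where the general case is left open. Related global classifications of rank two representations are in [CS, LPT]; we do not use them.

### Preliminaries

A *fibration* is a map $f:X\to C$ with connected fibres onto a smooth projective curve. A divisor is *vertical* if it is contained in fibres. We use two known theorems.

* **Castelnuovo–de Franchis.** Two or more linearly independent holomorphic 1-forms whose pairwise wedge products vanish are pulled back along one fibration.
* **[To, Theorem 2.1].** Three or more pairwise disjoint, connected, nonzero effective divisors with proportional classes in $H^2(X;\mathbb Q)$ are multiples of fibres of one fibration.

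Suppose $m=\dim X\ge2$. Fix an ample integral class $L$ and put $(a,b)=\int_XabL^{m-2}$. Distinct prime divisors pair nonnegatively, and they pair positively exactly when they meet. We need a form of Zariski's lemma.

**Lemma 4.** *Let $0\ne\theta\in H^{1,1}(X;\mathbb R)$ satisfy $(\theta,\theta)\ge0$. Let $E$ be a connected reduced divisor whose components are orthogonal to $\theta$. Suppose some nonzero complex divisor supported on $E$ is orthogonal to all components of $E$. Then all such divisors are multiples of one effective integral divisor $P$ with support $E$. Moreover, $[P]$ is proportional to $\theta$, and $(\theta,\theta)=0$.*

*Proof.* By the Hodge index theorem, the pairing is negative semidefinite on $\theta^\perp$, and every isotropic vector there is a multiple of $\theta$.

Consider the pairing on real divisors supported on $E$. Let $Y=Y_+-Y_-$ lie in its radical, where $Y_\pm$ are effective with no common component. Then $(Y_+,Y_+)=(Y_+,Y_-)\ge0$, so $Y_+$ and $Y_-$ lie in the radical too.

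Since $E$ is connected, a nonzero effective element of the radical has support $E$. So every nonzero element of the radical has all its coefficients nonzero and of one sign. The radical is therefore a line, and it is defined over $\mathbb Q$. An effective integral generator $P$ has $[P]\ne0$ and $(P,P)=0$, which gives the last assertion. ∎

### Proof of Theorem E

A flat connection of rank $\le1$ has the first form, so assume that $\omega$ has rank $\ge2$. Write $\omega=\xi+\Delta$, with $\xi\in H^1(X)\otimes\mathfrak g$ and $\Delta=\sum D_i\otimes R_i$. Call $D_i$ *active* if $R_i\ne0$. Flatness means:

* (F1) $\frac12[\xi,\xi]+\sum[D_i]\otimes R_i=0$.
* (F2) $[\xi|_{D_i},R_i]=0$ for all $i$.
* (F3) $[R_i,R_j]=0$ whenever $D_i$ meets $D_j$.

The bracket $\Lambda^2\mathfrak{sl}_2\to\mathfrak{sl}_2$ is injective. In particular, commuting elements are proportional.

**Step 1. It suffices to find a fibration $f:X\to C$ such that $\xi$ is pulled back from $C$ and all active $D_i$ are vertical.**

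Given such an $f$, we claim that $\Delta=\sum_pf^*p\otimes R_p$ for some $R_p\in\mathfrak g$. This is clear if $m=1$. If $m\ge 2$, then by (F1) the part of $\Delta$ in any fibre is orthogonal to all components of that fibre. The same is true of $f^*p$. The claim follows from Lemma 4, with $\theta$ the fibre class.

Let $\Sigma=f(U)$. Then $U\to\Sigma$ is admissible, and $\omega=f^*\omega'$ for some $\omega'\in A^1(\Sigma)\otimes\mathfrak g$. The connection $\omega'$ is flat, because $A^2(\Sigma)=H^2(C)$ injects into $H^2(X)$. On $\mathbb P^1$, $\mathbb C$, $\mathbb C^*$ or an elliptic curve, every flat connection has rank $\le1$. Hence $\chi(\Sigma)<0$.

If $m=1$, take $f=\mathrm{id}$. From now on $m\ge2$.

**Step 2. The residues.**

Let $E_\nu$ be the connected components of the union of the active $D_i$. By (F3),
$$\Delta=\sum Z_\nu\otimes x_\nu,$$
where $x_\nu\neq0$ and $Z_\nu$ is a complex divisor with support $E_\nu$.

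By (F2), $\xi|_{D_i}\in H^1(D_i)\otimes x_\nu$ for $D_i\subset E_\nu$. So $[\xi,\xi]$ restricts to zero on $D_i$. Pairing (F1) with $D_i$ shows that $Z_\nu$ is orthogonal to every component of $E_\nu$.

**Step 3. If $0\ne\eta\in H^1(X;\mathbb C)$ vanishes on all components of some $E_\nu$, then $\eta$ is pulled back along a fibration for which all active $D_i$ are vertical.**

Let $B$ be the cokernel of $\prod_{D_i\subset E_\nu}\operatorname{Alb}D_i\to\operatorname{Alb}X$. The natural map $g:X\to B$ contracts $E_\nu$, and $\eta\in g^*H^1(B)$. In particular, $g$ is not constant.

Apply Lemma 4 to $E_\nu$, with $\theta$ the pullback of an ample class. We get $(\theta,\theta)=0$, so $g(X)$ is a curve. Let $f$ be the Stein factorization of $g$.

The lemma also shows that $\theta$ is proportional to the class of a divisor supported on $E_\nu$. Active divisors outside $E_\nu$ are disjoint from $E_\nu$. They are therefore orthogonal to $\theta$, and hence vertical.

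**Step 4. Construction of the fibration.**

Write $\xi=\alpha+\beta$, with $\alpha$ of type $(1,0)$ and $\beta$ of type $(0,1)$. Then (F1) gives
$$[\alpha,\alpha]=[\beta,\beta]=0,\qquad[\alpha,\beta]+\sum[D_i]\otimes R_i=0. \tag{3}$$
For any fibration and any non-vertical $D_i$, the map $H^1(C)\to H^1(D_i)$ is injective. So if $\xi$ has a pulled-back part $\alpha$ or $\beta$ of rank $\ge2$, or is itself pulled back and of rank $\ge 2$, then all active $D_i$ are vertical by (F2). There are four cases.

*Case (i): $\alpha$ or $\beta$ has rank $\ge2$.* After complex conjugation we may assume this is $\alpha$. Write $\alpha=\sum a_j\otimes y_j$, with both families linearly independent. By (3), $a_j\wedge a_l=0$ for all $j,l$. So the $a_j$ are pulled back along a fibration $f$, and the active $D_i$ are vertical.

Let $\Phi$ be a smooth fibre. Choose $\gamma_j\in f^*H^{0,1}(C)$ with $\gamma_ja_l=\delta_{jl}[\Phi]$. We have $\gamma_j[D_i]=0$ for vertical $D_i$. Multiplying the last equation of (3) by $\gamma_j$ therefore gives $[y_j,[\Phi]\cdot\beta]=0$.

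This holds for $j=1$ and $j=2$, so $[\Phi]\cdot\beta=0$. Each coefficient $\bar b$ of $\beta$ then satisfies $\int_\Phi b\bar bL^{m-2}=0$. Thus the holomorphic form $b$ vanishes on the smooth fibres, and so it is pulled back from $C$.

*Case (ii): $\xi=a\otimes x+\bar b\otimes y$, with $a,b$ nonzero holomorphic forms and $x,y$ independent.* By (F2), one of $a,b$ vanishes on each active $D_i$. So $\bar ab\,[D_i]=0$. Multiplying (3) by $\bar ab$ gives $ab\bar a\bar b=0$ in cohomology. Hence $a\wedge b=0$, by the Hodge–Riemann relations.

If $a$ and $b$ are independent, apply Castelnuovo–de Franchis. If they are proportional, then $a\bar b\ne0$, so $\Delta\ne0$ by (3). The form $a$ then vanishes on every active $D_i$, and Step 3 applies with $\eta=a$.

*Case (iii): $\xi=\eta\otimes x\ne0$.* Since $\omega$ has rank $\ge2$, some $x_\nu$ is not proportional to $x$. By (F2), $\eta$ vanishes on the components of $E_\nu$. Step 3 applies.

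*Case (iv): $\xi=0$.* Now $\sum[Z_\nu]\otimes x_\nu=0$, and the $x_\nu$ span a space of dimension $\ge2$.

For each $\nu$, choose $Y\in\{\pm\operatorname{Re}Z_\nu,\pm\operatorname{Im}Z_\nu\}$ with $Y_+\ne0$. By Step 2, $(Y_+,Y_+)=(Y_+,Y_-)\ge0$. So Lemma 4 applies to every other $E_\mu$, with $\theta=[Y_+]$. It follows that each $Z_\nu$ is a multiple of an effective divisor $P_\nu$ of square zero with support $E_\nu$.

Applying the lemma again with $\theta=[P_\nu]$ shows that the classes $[P_\nu]$ are proportional. There are at least three of them: with only two, the relation above would make $x_1$ and $x_2$ dependent. Totaro's theorem now gives the fibration. ∎
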